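\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32truemm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Lcon}{\Lambda_{\mathrm{con}}}
\newcommand{\PBr}{\mathsf{PBr}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\K}{\mathsf{K}}
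\newcommand{\ii}{\mathrm{i}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Stability manifolds of contraction algebras]{Stability manifolds of contraction algebras:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
August and Wemyss proved that the space of Bridgeland stability conditions on the derived category of a $3$-fold contraction algebra is contractible, and is the universal cover of a complexified hyperplane complement. This paper gives a short proof, starting from two-term tilting theory. The covering property comes from explicit evenly covered sets. Contractibility comes from an integral formula, which up to homotopy factors the covering map through a space that is contracted by intersecting aisles. We also recover the Galois group. The argument uses no Fourier--Mukai transforms, no cell complexes, no normal forms, and no earlier contractibility or $K(\pi,1)$ theorem.
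\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to\Spec R$ be a $3$-fold flopping contraction, with $X$ Gorenstein terminal and $R$ complete local, and let $\Lcon$ be its contraction algebra \cite{DW}. The $g$-vector fan of this finite dimensional algebra is cut out by a real hyperplane arrangement $\cH\subset\bR^n$. August and Wemyss \cite{AW} showed that $\cH$ determines the whole stability manifold of $\Db(\Lcon)$. The purpose of this paper is to derive their theorem from the $g$-vector fan directly, by elementary means.

\subsection{Earlier work}
The proof in \cite{AW} has two halves. The first identifies $\cX=\bC^n\backslash\cH_\bC$ with the quotient of the stability manifold by a group $\PBr$ of autoequivalences. This needs the matrices of the mutation functors in K-theory, a decomposition of $\cX$ from \cite[Appendix A]{HW2}, and above all the freeness of the action. Freeness is obtained by passing to $\Db(\operatorname{coh}X)$ and running a Fourier--Mukai argument \cite[4.3]{AW}.

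The second half, contractibility, is imported from the theorem of Pauksztello--Saor\'in--Zvonareva on silting-discrete algebras \cite{PSZ} (see also \cite{AMY}). That theorem rests in turn on the contractibility of the CW complex of silting pairs \cite{BPP}, on a regular totally normal cellular stratification of the stability manifold \cite{QW}, and on the homotopy theory of such stratifications. We replace both halves.

\subsection{Main result}
Write $\PBr$ for the image of the homomorphism $\pi_1(\cX)\to\Auteq\Db(\Lcon)$, $\alpha\mapsto F_\alpha$, constructed in \cite{A2}. We prove the following, which is \cite[1.1, 4.10]{AW}.

\begin{thm}[\ref{cover}, \ref{contractible}, \ref{galois}]\label{main}
Sending a stability condition to its central charge defines a regular covering map
\[
p\colon\Stab\Db(\Lcon)\to\cX=\bC^n\backslash\cH_\bC .
\]
The space $\Stab\Db(\Lcon)$ is contractible, so $p$ is the universal cover. Its Galois group is $\PBr$.
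\end{thm}

There are three steps.
\begin{enumerate}
\item Rotating one generic stability condition shows that the arrangement does not change when a heart is tilted. Hence every bounded heart determines a chamber of $\cH$.
\item It follows at once that for each chamber $C$, the set $\{Z\mid\im Z\in C\}$ is evenly covered, with one sheet for each heart whose chamber is $C$. These sets and their rotations cover $\cX$.
\item A stability condition gives an increasing one-parameter family of hearts. The space of \emph{all} such families is contracted by one formula, \eqref{homotopy}. A second formula, \eqref{integral}, recovers the central charge from the family, up to a linear homotopy. So $p$ is null-homotopic, and a connected covering space with null-homotopic projection is contractible.
\end{enumerate}
No group action appears in these steps, and all they use about contraction algebras is the description of two-term tilting complexes recalled in Theorem~\ref{input}. The Galois group is read off afterwards by lifting paths. No result of \cite{AW} is used.

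Several ingredients are borrowed. The cones below are the heart cones of \cite{BPPW}, and the charts attached to length hearts are those of \cite{B2,W}. The induction in Proposition~\ref{join} is that of \cite[\S2]{PSZ}, which follows \cite{FMT}; we give it in full, and note that it also produces joins. Detecting walls by rotating a stability condition is familiar from \cite{B3}, and the link between bricks and roots in this setting is studied in \cite{HaW}. The use of a lattice to prove asphericity goes back to Deligne \cite{D}, and \eqref{homotopy} is in the spirit of the constructions of Bestvina \cite{Be} and Haettel \cite{H}. The factorisation of $p$ in step (3) appears to be new.

\subsection{Corollaries}
Since the cover is obtained before any group is introduced, the main technical theorem of \cite{AW} turns from an ingredient into a consequence.

\begin{cor}[\ref{faithful}]
If $\alpha\in\pi_1(\cX)$ satisfies $F_\alpha(\Lcon)\cong\Lcon$, then $\alpha=1$. In particular the action of $\pi_1(\cX)$ on $\Db(\Lcon)$ is faithful.
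\end{cor}

We also recover the classification of bounded t-structures by the Deligne groupoid, and the fact that $\cX$ is a $K(\pi,1)$ space.

\subsection*{Conventions}
The ground field is $\bC$, and $\Db(\Gamma)$ is the bounded derived category of the category $\fmod\Gamma$ of finite dimensional right $\Gamma$-modules. Set $\cD=\Db(\Lcon)$ and $\K=K_0(\cD)$. Evaluation on the $n$ simple modules identifies $\Hom_\bZ(\K,\bR)$ with $\bR^n$ and $\Hom_\bZ(\K,\bC)$ with $\bC^n$. For $0\neq v\in\K$, write $v^\perp\subset\bR^n$ for the hyperplane of functionals vanishing on $v$. A \emph{heart} always means the heart of a bounded t-structure, and chambers are open.

\section{Tilts and Hyperplanes}

This section collects the known facts that we need.

\subsection{Two-Term Complexes}
The \emph{$g$-vector} of a perfect complex $P$ is the functional
\[
\chi(P,-)=\textstyle\sum_k(-1)^k\dim\Hom(P,-[k])
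\]
on the Grothendieck group of the bounded derived category. The \emph{$g$-cone} of a tilting complex consists of the strictly positive combinations of the $g$-vectors of its indecomposable summands. Two-term complexes lie in degrees $-1$ and $0$.

\begin{thm}\label{input}
Let $\Gamma$ be the contraction algebra of any flopping contraction as in the introduction.
\begin{enumerate}
\item $\Gamma$ is symmetric, so its silting complexes are tilting \cite[7.1]{BIKR}, \cite[2.8]{AI}.
\item $\Gamma$ has finitely many basic two-term tilting complexes, and the endomorphism algebra of each is again such a contraction algebra \cite{A1}.
\item Taking $g$-cones is a bijection from these complexes to the chambers of a finite arrangement of linear hyperplanes \cite{HW1}, \cite[7.1]{A2}.
\end{enumerate}
\end{thm}

For $\Gamma=\Lcon$, the arrangement in (3) is by definition $\cH$. When $X$ is not a minimal model, the results quoted from \cite{HW1,A2}, here and in Subsection~\ref{galois section}, apply by \cite[4.9(2)]{A2} and \cite[9.29]{IW}.

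\subsection{Hearts and Cones}
For a heart $\cA$ in $\cD$, write $(\cD_\cA^{\le0},\cD_\cA^{\ge0})$ for its t-structure. Order hearts by
\[
\cA\le\cB\iff\cD_\cA^{\le0}\supseteq\cD_\cB^{\le0}\iff\cD_\cA^{\ge0}\subseteq\cD_\cB^{\ge0},
\]
so that $\cA\le\cA[1]$. Directly from the definition,
\begin{equation}\label{between}
\cA\le\cE\le\cB\ \Longrightarrow\ \cA\cap\cB\subseteq\cE .
\end{equation}
Call $\cB$ a \emph{tilt} of $\cA$ if $\cA\le\cB\le\cA[1]$. By \cite[I.2.1]{HRS}, each torsion class $\cT\subseteq\cA$ gives a tilt of $\cA$ with aisle
\begin{equation}\label{HRS}
\{E\in\cD_\cA^{\le0}\mid H^0_\cA(E)\in\cT\}.
\end{equation}
The \emph{cone} of $\cA$ is
\[
C(\cA)=\{\theta\in\bR^n\mid\theta(E)>0\text{ for all }0\neq E\in\cA\}.
\]
Call $\cA$ \emph{good} if it is the image of $\fmod\Gamma$ under a triangle equivalence $\Db(\Gamma)\to\cD$, for some contraction algebra $\Gamma$. A good heart has finite length and its simples form a basis of $\K$, so $C(\cA)$ is the open cone spanned by the dual basis. In this language, Theorem~\ref{input} reads as follows.

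\begin{prop}\label{local}
If $\cA$ is good, then so are all its tilts, and $\cB\mapsto C(\cB)$ is a bijection from the tilts of $\cA$ to the chambers of a finite arrangement $\cH_\cA$. Each hyperplane of $\cH_\cA$ has the form $v^\perp$ with $v\in\K$, and $\cH_{\fmod\Lcon}=\cH$.
\end{prop}
\begin{proof}
Transporting along an equivalence, we may work with $\fmod\Gamma\subset\Db(\Gamma)$. As $\Gamma$ has finitely many basic two-term silting complexes $T$, every torsion class is functorially finite \cite[3.8]{DIJ}. By the standard correspondences \cite{AIR,KY}, the map
\[
T\mapsto\cB_T=\{E\mid\Hom(T,E[k])=0\text{ for all }k\neq0\}
\]
is therefore a bijection onto the tilts of $\fmod\Gamma$. Each $T$ is tilting, so $\cB_T$ is the image of $\fmod\End(T)$ under a derived equivalence \cite{R}, and is good by Theorem~\ref{input}(2). The $g$-vectors of the summands of $T$ are dual to the simples of $\cB_T$. Hence $C(\cB_T)$ is the $g$-cone of $T$, and its walls span the hyperplanes $[S]^\perp$ with $S\in\cB_T$ simple. Now apply Theorem~\ref{input}(3).
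\end{proof}

\section{t-structures and Rotation}

\subsection{Joins of t-structures}
A single induction shows both that all hearts are good, and that they have least upper bounds.

\begin{prop}\label{join}
Every heart in $\cD$ is good. Furthermore, for any two hearts $\cA$ and $\cB$, the following hold.
\begin{enumerate}
\item $\cB[-m]\le\cA\le\cB[m]$ for some $m\ge0$.
\item $\cA$ and $\cB$ are linked by a finite sequence of tilts and inverse tilts.
\item $\cD_\cA^{\le0}\cap\cD_\cB^{\le0}$ is the aisle of a heart, which we denote by $\cA\vee\cB$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $\cA$ is good. Its finitely many simples have $\cB$-cohomology in some range $[-m,m]$, which gives (1). Set
\[
\cU_k=\cD_\cA^{\le0}\cap\cD_{\cB[k]}^{\le0}.
\]
These subcategories are closed under extensions, and $\cU_k[1]\subseteq\cU_{k+1}\subseteq\cU_k$. By (1), $\cU_{-m}$ is the aisle of $\cA$ and $\cU_m$ is the aisle of $\cB[m]$.

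Assume that $\cU_k$ is the aisle of a good heart $\cE$, and put $\cT=\cE\cap\cU_{k+1}$. If $E\to Q$ is an epimorphism in $\cE$ with $E\in\cT$ and kernel $G$, then $Q$ is an extension of $G[1]\in\cU_{k+1}$ by $E$, so $Q\in\cT$. Thus $\cT$ is closed under quotients and extensions in a length category, and so is a torsion class. For any $E\in\cU_k$, the outer terms of the truncation triangle
\[
E'\to E\to H^0_\cE(E)\to E'[1]
\]
lie in $\cU_k[1]\subseteq\cU_{k+1}$. Hence $E\in\cU_{k+1}$ if and only if $H^0_\cE(E)\in\cT$. By \eqref{HRS}, $\cU_{k+1}$ is the aisle of a tilt of $\cE$, which is good by Proposition~\ref{local}.

By induction, $\cU_{-m},\dots,\cU_m$ are the aisles of good hearts, each a tilt of the one before. The case $k=0$ is (3). The case $k=m$ shows that $\cB[m]$, and hence $\cB$, is good. It also gives (2), since the shift $[1]$ of a heart is one of its tilts. Taking $\cA=\fmod\Lcon$ shows that every heart is good, so the assumption on $\cA$ was no restriction.
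\end{proof}

\subsection{Rotating a Stability Condition}
Write $\sigma=(Z,\cP)$ for a stability condition, with central charge $p(\sigma)=Z\in\bC^n$ and slicing $\cP$. All hearts have finite length, so the Harder--Narasimhan property and local finiteness are automatic. We use two standard facts about the topology of $\Stab\cD$.
\begin{enumerate}
\item[(S1)] The map $p$ is continuous. So is $\sigma\mapsto\cP$, where the distance between two slicings is the supremum, over all objects $E\ne0$, of the changes in the extremal phases $\phi^+(E)$ and $\phi^-(E)$ \cite[\S6]{B1}.
\item[(S2)] If $\cA$ is a length heart with simples $S_1,\dots,S_n$, then $p$ maps the stability conditions with heart $\cA$ homeomorphically onto the set of $Z$ for which every $Z(S_j)$ is nonzero with argument in $(0,\pi]$ \cite[5.2]{B2}.
\end{enumerate}
For $t\in\bR$, put
\[
\cA^\sigma_t=\cP(t,t+1]
\qquad\text{and}\qquad
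\theta_t=\theta_t(Z)=\im(e^{-\ii\pi t}Z)\in\bR^n .
\]
The $\cA^\sigma_t$ are hearts, they increase with $t$, and $\cA^\sigma_{t+1}=\cA^\sigma_t[1]$. For a heart $\cA$ and an open cone $C$, set
\[
U(\cA,t)=\{\sigma\mid\cA^\sigma_t=\cA\text{ and }\theta_t\in C(\cA)\},
\qquad
V(C,t)=\{Z\in\bC^n\mid\theta_t(Z)\in C\}.
\]

\begin{lem}\label{rotate}
Let $\sigma\in\Stab\cD$, and let $s\le t\le s+1$.
\begin{enumerate}
\item $\theta_t$ lies in the closure of $C(\cA^\sigma_t)$. It lies in $C(\cA^\sigma_t)$ if and only if $\cP(t)=0$.
\item $\theta_t$ lies on a hyperplane of $\cH_{\cA^\sigma_s}$ if and only if $\cP(t)\neq0$.
\item If $\cB$ is a tilt of $\cA^\sigma_s$ and $\theta_t\in C(\cB)$, then $\cA^\sigma_t=\cB$.
\item For every heart $\cA$, the set $U(\cA,t)$ is open, and $p$ maps it homeomorphically onto $V(C(\cA),t)$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\cP(t,t+1]$ the functional $\theta_t$ is non-negative, and it vanishes exactly on $\cP(t+1)=\cP(t)[1]$. This is (1). Since $\cA^\sigma_t$ is a tilt of $\cA^\sigma_s$, parts (2) and (3) follow from (1) and Proposition~\ref{local}.

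For (4), recall that nested hearts are equal. Thus $\sigma\in U(\cA,t)$ if and only if the simples of $\cA$ lie in $\cP(t,t+1)$, and this is an open condition by (S1). Rotating phases by $t$ is a homeomorphism of $\Stab\cD$, which reduces the last claim to $t=0$, where it follows from (S2).
\end{proof}

\subsection{Invariance of the Arrangement}
The following is the key observation. Part (1) will give the covering property, and part (2) will be used for contractibility.

\begin{prop}\label{key}
Let $\cB$ be a tilt of $\cA$.
\begin{enumerate}
\item $\cH_\cA=\cH_\cB$.
\item Suppose that $v\in\K$ has $v^\perp\in\cH_\cA$, and is positive on both $C(\cA)$ and $C(\cB)$. Then $v$ is positive on $C(\cE)$ whenever $\cA\le\cE\le\cB$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $x\in C(\cA)$ and $y\in C(\cB)$ such that $x(v)y(w)\neq x(w)y(v)$ for all linearly independent $v,w\in\K$. This is possible, as we need only avoid countably many hypersurfaces. Let $\sigma$ have heart $\cA$ and central charge $-y+\ii x$. Then
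\[
\theta_t=\cos(\pi t)\,x+\sin(\pi t)\,y,
\]
so by the choice of $x$ and $y$, each $\theta_t$ lies on at most one hyperplane $v^\perp$ with $v\in\K$. We have $\cA^\sigma_0=\cA$, and $\cA^\sigma_{1/2}=\cB$ by Lemma~\ref{rotate}(3).

(1) Given $0\neq v\in\K$, choose $t$ with $\theta_t(v)=0$. We are free to change $t$ by an integer, so Lemma~\ref{rotate}(2) applies both with $s=0$ and with $s=\frac12$. It gives
\[
v^\perp\in\cH_\cA\iff\cP(t)\neq0\iff v^\perp\in\cH_\cB .
\]

(2) Here $\theta_{1/2}(v)>0>\theta_1(v)$, so we may take $\frac12<t<1$. By the above there is some $0\neq E\in\cP(t)\subseteq\cA\cap\cB$. Since $\theta_t(E)=0$ and $x(E)>0$, the class of $E$ is a positive multiple of $v$. But $E\in\cE$ by \eqref{between}, so this class is positive on $C(\cE)$.
\end{proof}

Combining part (1) with Proposition~\ref{join}(2) gives the following.

\begin{cor}\label{chambers}
For every heart $\cA$ we have $\cH_\cA=\cH$. In particular, $C(\cA)$ is a chamber of $\cH$.
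\end{cor}

\section{The Universal Cover}

Call a primitive vector $v\in\K$ a \emph{root} if $v^\perp\in\cH$. There are finitely many roots, and $\cX$ consists of those $Z$ that vanish on none of them.

\subsection{Evenly Covered Sets}

\begin{thm}\label{cover}
The map $p$ has image $\cX$, and $p\colon\Stab\cD\to\cX$ is a covering map.
\end{thm}
\begin{proof}
If $Z(v)=0$ then $\theta_t(v)=0$ for all $t$. Otherwise $\theta_t(v)=0$ for just one $t$ modulo $\bZ$. Hence $\cX$ is the union of the open sets $V(C,t)$, as $C$ runs through the chambers of $\cH$ and $t$ through $\bR$.

For any $\sigma$, only countably many $\cP(t)$ are nonzero, as $\K$ is countable. Choosing $t$ with $\cP(t)=0$, Lemma~\ref{rotate}(1) and Corollary~\ref{chambers} show that $p(\sigma)\in\cX$.

Now suppose that $p(\sigma)\in V(C,t)$. Then $\theta_t$ lies in the chamber $C$ and in the closure of the chamber $C(\cA^\sigma_t)$, so these two chambers coincide. Therefore
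\begin{equation}\label{sheets}
p^{-1}V(C,t)=\bigsqcup_{C(\cA)=C}U(\cA,t).
\end{equation}
The union is non-empty by Proposition~\ref{local}. By Lemma~\ref{rotate}(4), each term is open and maps homeomorphically onto $V(C,t)$.
\end{proof}

Fix a point $x_C$ in each chamber $C$, such that $x_{-C}=-x_C$, and abbreviate $x_{C(\cA)}$ to $x_\cA$. Let $\sigma_\cA$ be the stability condition with heart $\cA$ and central charge $\ii x_\cA$. By \eqref{sheets},
\begin{equation}\label{fibre}
p^{-1}(\ii x_C)=\{\sigma_\cA\mid C(\cA)=C\}.
\end{equation}
For chambers $C$ and $D$, let $\gamma_{CD}$ be the path that runs straight from $\ii x_C$ to $x_C$, and then straight to $\ii x_D$. Away from its endpoints it has real part in $C$, so it lies in $\cX$.

\begin{lem}\label{lift}
If $\cB$ is a tilt of $\cA$, then $\gamma_{C(\cA)C(\cB)}$ lifts to a path from $\sigma_\cA$ to $\sigma_\cB$. Consequently $\Stab\cD$ is path connected.
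\end{lem}
\begin{proof}
Since $\theta_{-1/2}=\re Z$, the path with its endpoints removed lifts to $U(\cA,-\frac12)$. Now $\theta_0=\im Z$ lies in $C(\cA)$ on the first open segment, and in $C(\cB)$ on the second. By Lemma~\ref{rotate}(3), the lifts of these segments lie in $U(\cA,0)$ and $U(\cB,0)$ respectively. By Lemma~\ref{rotate}(4), the lift extends continuously to the endpoints, with values $\sigma_\cA$ and $\sigma_\cB$.

By Proposition~\ref{join}(2), all the $\sigma_\cA$ thus lie in one path component. As $\cX$ is path connected, every path component meets the fibre \eqref{fibre}.
\end{proof}

\subsection{A Null-Homotopy}
We next show that, up to homotopy, $p$ factors through a contractible space. The following is a mild variant of Bridgeland's notion of a slicing.

\begin{dfn}
A \emph{flag} is a family of hearts $\cA_\bullet=(\cA_t)_{t\in\bR}$ such that $\cA_s\le\cA_t$ for $s\le t$, and $\cA_{t+1}=\cA_t[1]$. Write $\Flag$ for the set of flags, topologised by the pseudometric
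\[
d(\cA_\bullet,\cB_\bullet)=\inf\{\varepsilon\ge0\mid\cA_{t-\varepsilon}\le\cB_t\le\cA_{t+\varepsilon}\text{ for all }t\}.
\]
\end{dfn}

Note that $d$ is finite, by Proposition~\ref{join}(1) applied to $\cA_0$ and $\cB_0$. If two slicings are at distance less than $\varepsilon$, then their flags are at distance at most $\varepsilon$. So by (S1) there is a continuous map
\[
q\colon\Stab\cD\to\Flag,\qquad\sigma\mapsto\cA^\sigma_\bullet .
\]

\begin{lem}\label{flag}
$\Flag$ is contractible.
\end{lem}
\begin{proof}
Fix a flag $\cB_\bullet$. For a flag $\cA_\bullet$ and $s\in[0,1]$, put $r=d(\cA_\bullet,\cB_\bullet)+1$ and
\begin{equation}\label{homotopy}
h_s(\cA_\bullet)_t=\cA_{t-sr}\vee\cB_{t-(1-s)r}.
\end{equation}
The operation $\vee$ is monotone in both arguments and commutes with $[1]$. Hence \eqref{homotopy} is a flag, and moving two flags by less than $\varepsilon$ moves their join by at most $\varepsilon$. Translating $t$ by $c$ moves a flag by at most $|c|$, and $r$ is continuous in $\cA_\bullet$. It follows that $h$ is continuous. Finally $\cB_{t-r}\le\cA_t$ and $\cA_{t-r}\le\cB_t$, so $h_0(\cA_\bullet)=\cA_\bullet$ and $h_1(\cA_\bullet)=\cB_\bullet$.
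\end{proof}

A flag need not come from a stability condition, but it still gives each root a phase.

\begin{lem}\label{phase}
For every flag $\cA_\bullet$ and root $v$, there is $\phi_v\in\bR$ such that $v$ is positive on $C(\cA_t)$ for all $t\in(\phi_v-1,\phi_v)$.
\end{lem}
\begin{proof}
Let $I$ be the set of $t$ for which $v$ is positive on the chamber $C(\cA_t)$. Since $C(\cA_{t+1})=-C(\cA_t)$, exactly one of $t$ and $t+1$ lies in $I$. Pick $s\in I$. By Proposition~\ref{key}(2), $I\cap[s,s+1]$ is an interval; let $\phi_v$ be its supremum. Then $[s,\phi_v)\subseteq I$. Also $(\phi_v,s+1]$ is disjoint from $I$, so $(\phi_v-1,s]\subseteq I$.
\end{proof}

In particular, $C(\cA_t)$ is locally constant outside $J=\bigcup_v(\phi_v+\bZ)$, a set which is finite modulo $\bZ$. Thus $t\mapsto x_{\cA_t}$ is a step function, and we may define
\begin{equation}\label{integral}
z(\cA_\bullet)=\ii\int_0^1e^{\ii\pi t}\,x_{\cA_t}\,dt\ \in\ \bC^n .
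\end{equation}

\begin{prop}\label{factor}
The formula \eqref{integral} defines a continuous map $z\colon\Flag\to\cX$, and $p$ is homotopic to $z\circ q$ as a map to $\cX$.
\end{prop}
\begin{proof}
The integrand has period $1$, since both factors change sign under $t\mapsto t+1$. Given a root $v$, we may therefore integrate over $(\phi_v-1,\phi_v)$ instead, and obtain
\begin{equation}\label{positive}
\re\bigl(e^{-\ii\pi\phi_v}z(\cA_\bullet)(v)\bigr)=\int_{\phi_v-1}^{\phi_v}\sin\bigl(\pi(\phi_v-t)\bigr)\,x_{\cA_t}(v)\,dt>0 .
\end{equation}
Hence $z(\cA_\bullet)\in\cX$.

For continuity, suppose that $d(\cA_\bullet,\cB_\bullet)<\varepsilon\le\frac12$, and let $J$ be the set above for $\cA_\bullet$. Then $\cA_{t+\varepsilon}$ is a tilt of $\cA_{t-\varepsilon}$, and $\cB_t$ lies between the two. If $[t-\varepsilon,t+\varepsilon]$ avoids $J$, then $\cA_{t-\varepsilon}$, $\cA_t$ and $\cA_{t+\varepsilon}$ have the same chamber, and by Proposition~\ref{key}(2) so does $\cB_t$. The integrands for $\cA_\bullet$ and $\cB_\bullet$ thus agree outside a subset of $[0,1]$ of measure at most $2\varepsilon\,|J/\bZ|$. They are uniformly bounded, so $z$ is continuous.

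Finally, let $\cA_\bullet=q(\sigma)$, where $\sigma$ has central charge $Z$. For each root $v$, Lemma~\ref{rotate}(1) gives
\[
\re\bigl(e^{-\ii\pi\phi_v}Z(v)\bigr)=\theta_{\phi_v-1/2}(v)\ge0 .
\]
Together with \eqref{positive}, this shows that $(1-s)Z+s\,z(\cA_\bullet)$ does not vanish on $v$ when $0<s\le1$. Since also $Z\in\cX$, the linear homotopy from $p$ to $z\circ q$ stays in $\cX$.
\end{proof}

\begin{thm}\label{contractible}
$\Stab\cD$ is contractible. Hence $p\colon\Stab\cD\to\cX$ is the universal cover, and in particular is regular.
\end{thm}
\begin{proof}
By Lemma~\ref{flag} and Proposition~\ref{factor}, there is a homotopy from $p$ to a constant map. Lift it through the covering map $p$, starting from the identity of $\Stab\cD$. The lift ends at a map from $\Stab\cD$ into a single fibre. Fibres are discrete, and $\Stab\cD$ is connected by Lemma~\ref{lift}, so this map is constant.
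\end{proof}

\subsection{The Galois Group}\label{galois section}
It remains to match the deck transformations with $\PBr$, so we recall how this group is defined.

One has $\Lcon=\uEnd_R(N)$ for a basic rigid Cohen--Macaulay $R$-module $N$. The chambers $C_L$ of $\cH$ are labelled by the iterated mutations $L$ of $N$, with $C_N=C_+$ the positive orthant \cite{HW1,IW}. Each $L$ has $n$ non-free indecomposable summands $Y$, which we just call its summands. The primitive generators of $C_L$ are vectors $g(Y)$, one for each summand and depending only on $Y$. For summands of $N$, these are the $g$-vectors of the projectives $\uHom_R(N,Y)$. If $C_L$ and $C_M$ are adjacent, then $L$ and $M$ have $n-1$ summands in common. Write $\Gamma_L=\uEnd_R(L)$.

The Deligne groupoid $\bG$ has the chambers as objects. It is generated by an arrow $C\to D$ for each ordered pair of adjacent chambers, subject to identifying shortest positive paths with the same endpoints. Sending the arrow $C\to D$ to the half-turn $\gamma_{CD}$ around the common wall identifies $\bG$ with the fundamental groupoid of $\cX$ on the base points $\ii x_C$ \cite{D,S}. This presentation is valid for all real arrangements, aspherical or not.

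To each arrow $a\colon C_L\to C_M$, August \cite[\S3]{A2} attaches an equivalence $F_a\colon\Db(\Gamma_L)\to\Db(\Gamma_M)$. It is induced by the two-term tilting complex obtained by mutating $\Gamma_L$ at the summand that changes, and so has the following properties.
\begin{enumerate}
\item[(F1)] $F_a^{-1}(\fmod\Gamma_M)$ is a tilt of $\fmod\Gamma_L$, different from $\fmod\Gamma_L$.
\item[(F2)] $F_a(\uHom_R(L,Y))\cong\uHom_R(M,Y)$ for each common summand $Y$ of $L$ and $M$.
\end{enumerate}
The $F_a$ satisfy the relations of $\bG$ \cite[4.12]{A2}, so composing them and their inverses defines $F_\alpha$ for every morphism $\alpha$. Then $\PBr$ is the group of all $F_\alpha$ with $\alpha\in\End_\bG(C_+)=\pi_1(\cX)$.

For $\alpha\colon C_+\to C_L$ in $\bG$, consider the heart $\cA_\alpha=F_\alpha^{-1}(\fmod\Gamma_L)$ in $\cD$.

\begin{lem}\label{track}
For every $\alpha\colon C_+\to C_L$ we have $C(\cA_\alpha)=C_L$, and the lift of $\alpha$ that starts at $\sigma_{\fmod\Lcon}$ ends at $\sigma_{\cA_\alpha}$. If $L=N$, then $F_\alpha$ acts trivially on $\K$.
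\end{lem}
\begin{proof}
For a summand $Y$ of $L$, let $g_\alpha(Y)$ be the $g$-vector of $F_\alpha^{-1}\uHom_R(L,Y)$. These vectors are dual to the simples of $\cA_\alpha$, so they are the primitive generators of $C(\cA_\alpha)$. We claim that $g_\alpha(Y)=g(Y)$ for all $Y$.

This holds when $\alpha$ is the identity. It therefore suffices to show, for an arrow $a\colon C_L\to C_M$, that it holds for $\alpha$ if and only if it holds for $a\circ\alpha$. By (F1), $\cA_{a\circ\alpha}$ is a tilt of $\cA_\alpha$ other than $\cA_\alpha$. By Proposition~\ref{local} and Corollary~\ref{chambers}, their cones are distinct chambers of $\cH$. By (F2), $g_\alpha(Y)=g_{a\circ\alpha}(Y)$ for the $n-1$ common summands, so the cones are the two chambers on either side of the wall that these vectors span. If the claim holds for one of $\alpha$ and $a\circ\alpha$, this is the wall between $C_L$ and $C_M$. That identifies the other cone, and with it the remaining generator, proving the claim.

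The claim gives $C(\cA_\alpha)=C_L$. When $L=N$ it says that $\chi(P,F_\alpha(-))=\chi(P,-)$ for each indecomposable projective $P$, so $F_\alpha$ is trivial on $\K$. Lastly, by Lemma~\ref{lift} the arrow $a$ lifts to a path from $\sigma_{\cA_\alpha}$ to $\sigma_{\cA_{a\circ\alpha}}$, for every $\alpha$ and $a$. Concatenating such paths and their reverses gives the statement on lifts.
\end{proof}

The following completes the proof of Theorem~\ref{main}.

\begin{thm}\label{galois}
The action of $\PBr$ on $\Stab\cD$ identifies it with the Galois group of $p$.
\end{thm}
\begin{proof}
Since $\PBr$ acts trivially on $\K$, it acts by deck transformations. Set $\sigma=\sigma_{\fmod\Lcon}$ and consider
\[
\pi_1(\cX)\longrightarrow\PBr\longrightarrow p^{-1}(p(\sigma)),\qquad\alpha\mapsto F_\alpha\mapsto F_\alpha^{-1}\cdot\sigma=\sigma_{\cA_\alpha}.
\]
By Lemma~\ref{track}, the composite sends a loop to the endpoint of its lift. It is thus bijective, as $p$ is universal. The first map is surjective by definition, so both maps are bijective. Hence $\PBr$ acts simply transitively on a fibre. A deck transformation of a connected cover is determined by its value at one point, and the result follows.
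\end{proof}

\section{Corollaries}

We finish by recovering some further results of \cite{AW}, in each case without returning to the $3$-fold.

\begin{cor}\label{hearts}
The map $\alpha\mapsto\cA_\alpha$ is a bijection from the morphisms of $\bG$ with source $C_+$ to the hearts of bounded t-structures on $\Db(\Lcon)$.
\end{cor}
\begin{proof}
Since $p$ is universal, lifting paths identifies $\Hom_\bG(C_+,C)$ with $p^{-1}(\ii x_C)$ for each chamber $C$. Now combine Lemma~\ref{track}, \eqref{fibre} and Corollary~\ref{chambers}.
\end{proof}

The next statement contains both \cite[4.3]{AW} and the faithfulness theorem of \cite{A2}.

\begin{cor}\label{faithful}
If $\alpha\in\pi_1(\cX)$ satisfies $F_\alpha(\Lcon)\cong\Lcon$, then $\alpha=1$, and so $F_\alpha\cong\mathrm{Id}$. In particular, $\alpha\mapsto F_\alpha$ is injective.
\end{cor}
\begin{proof}
The heart $\fmod\Lcon$ consists of those $E$ with $\Hom(\Lcon,E[k])=0$ for all $k\neq0$, so it is preserved by $F_\alpha$. Thus $\cA_\alpha=\fmod\Lcon$, and Corollary~\ref{hearts} applies.
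\end{proof}

Finally, Theorem~\ref{contractible} gives Deligne's theorem \cite{D} for these arrangements.

\begin{cor}
The complement $\cX=\bC^n\backslash\cH_\bC$ is a $K(\pi,1)$ space.
\end{cor}

\end{document}
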